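\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,parskip,natbib,hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathrm E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{\Large When Is a Dynamic Panel Estimand\\ a Convex Average of Treatment Effects?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize when first-differenced dynamic panel estimands are convex averages of heterogeneous treatment effects under sequential exchangeability, for any number of periods and lags.
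We first give necessary and sufficient conditions for the pooled instrumental-variable estimand, with arbitrary controls, to have a squared-weight representation.
They extend the three-period characterization of Marx, Tamer and Tang, remove its maintained restrictions on heterogeneity, and answer those authors' question about treatment lags.
Next, we allow arbitrary weights.
When two or more equations are pooled and lagged outcomes are relevant instruments, the estimand stays within the range of the conditional average effects under every assignment rule if and only if those effects are constant and the linear model is correctly specified.
This holds for two-stage least squares and for one-step Arellano--Bond GMM, with linear or unrestricted instruments.
Finally, we give an experiment in which all effects are positive and all moment conditions hold at a negative coefficient.
\end{abstract}

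\newpage

\section{Introduction}

Researchers who study a reversible treatment and a persistent outcome often difference a dynamic regression and instrument it with lagged levels, following \citet{ah} and \citet{ab}.
Applications such as \citet{anrr} pool many periods and include several lags.
We ask when the resulting treatment coefficient is a convex average of current treatment effects.

The closest work is \citet{mtt}, henceforth MTT.
They consider three periods, hence one differenced equation, with one outcome lag and no treatment lag.
Their Proposition 2 shows that the coefficient is uniformly free of trend contamination, with weights that sum to one, exactly when the initial outcome predicts neither the untreated trends nor the first-period effect.
Maintaining these restrictions, their Proposition 3 shows that a squared-weight convex representation holds for all second-period assignment rules exactly when past outcomes do not predict the second-period effect.
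That effect may still depend on past treatment.
MTT leave open whether treatment lags can remove the distortions.

Our first result (Proposition \ref{prop:square}) characterizes the squared-weight representation for any number of pooled equations and any controls, with no maintained restriction on heterogeneity.
The trend of a unit that keeps its treatment must lie in the span of the predicted controls, and this span must be closed under multiplication by the conditional average effect.
The conditions are necessary even if the representation is required only near one assignment rule.
In MTT's setting, they imply that a treatment lag weakens the conditions for removing trend contamination, but leaves no room for predictable effect heterogeneity when the initial outcome is a relevant instrument (Proposition \ref{prop:lag}).

A failure of squared weights leaves open that other weights work.
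Our main result (Proposition \ref{prop:main}) rules this out once two equations are pooled.
Under instrument relevance and regularity conditions, the coefficient lies between the smallest and largest conditional average effects under every assignment rule only if these are all equal and the linear model is correctly specified.
Variation across dates is excluded, and so is the variation across past treatments that MTT's single equation tolerates.
The result allows any number of outcome and treatment lags, and covers the linear instruments and one-step weight matrix used in practice.

Our work belongs to the literature on the causal content of linear estimands \citep{dd20,bbmt,chen}.
\citet{adl} show that time-varying effects make the lagged treatment an omitted variable in a static first-difference regression, even when treatment paths are randomized.
That mechanism also drives Example \ref{ex:markov}.
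\citet{ck} study how GMM weighting affects causal interpretation with external instruments, and \citet{bonhomme} surveys the separate question of identification under feedback and heterogeneous coefficients.
We borrow from MTT the idea of amplifying a distortion through a weak first stage.
The status quo counterfactual is adapted from \citet{dd22}, and the last step of our main proof uses the negative weights familiar from fuzzy difference-in-differences \citep{dd18}.

Section \ref{sec:frame} sets out the framework.
Section \ref{sec:square} treats squared weights and treatment lags, Section \ref{sec:convex} treats arbitrary weights, and Section \ref{sec:concl} concludes.
The appendices contain the proofs.

\section{A Framework for Pooled Dynamic Panel Estimands}\label{sec:frame}

A unit is observed at dates $0,\dots,T$.
Treatment $D_t$ is binary, $D_0=0$, and superscripts denote histories.
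The initial outcome $Y_0$ and the potential outcomes $Y_t(d^t)$ have finite second moments, and $Y_t=Y_t(D^t)$.
The distribution of potential outcomes is held fixed throughout.
Write
\[
I_t=(Y^{t-1},D^{t-1}),\qquad H_t=(Y^{t-2},D^{t-1})
\]
for the histories available for assignment and for instruments at date $t$.

\begin{assumption}[Sequential Randomization]\label{as:sr}
For an assignment rule $p=(p_1,\dots,p_T)$ with values in $[0,1]$, we have $D_t=1\{\nu_t<p_t(I_t)\}$, where the $\nu_t$ are uniform on $[0,1]$ and independent of each other and of the potential outcomes.
\end{assumption}

We maintain this assumption.
By the $g$-formula of \citet{robins}, it generates the same distributions of observables as full sequential exchangeability.
Let $P_p$ and $\E_p$ refer to the data under rule $p$, and $P_d$ to the data when everyone follows the path $d\in\{0,1\}^T$.
Unless a rule is specified, equalities hold almost surely, and square integrability holds, under every $P_d$.

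For a function $U_t$ of $I_t$, the conditional mean $\overline U_t=\E[U_t\mid H_t]$ does not depend on the rule.
Neither do the \emph{conditional average effect} and the \emph{status quo trend},
\begin{align*}
\tau_t(I_t)&=\E[Y_t(D^{t-1},1)-Y_t(D^{t-1},0)\mid I_t],\\
\mu_t(H_t)&=\E[Y_t(D^{t-1},D_{t-1})-Y_{t-1}\mid H_t].
\end{align*}
With $s_t=p_t-D_{t-1}$, we have
\begin{equation}\label{eq:basic}
\E_p[\Delta D_t\mid H_t]=\overline s_t,\qquad
\E_p[\Delta Y_t\mid H_t]=\mu_t+\overline{s_t\tau_t}.
\end{equation}

The researcher fits
\begin{equation}\label{eq:reg}
\Delta Y_t=\beta\Delta D_t+L_t\gamma+K_t\kappa+\theta_t+\text{error},
\qquad t\in\cT=\{t_0,\dots,T\},
\end{equation}
where $L_t=(\Delta Y_{t-1},\dots,\Delta Y_{t-\ell})$ and $K_t=(\Delta D_{t-1},\dots,\Delta D_{t-q})$, with $\ell\ge1$, $q\ge0$ and $t_0>\max(\ell,q)$.
A \emph{process} is a square-integrable vector $U=(U_t)_{t\in\cT}$ of functions of the data.
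Products of processes are taken date by date.
The \emph{controls} are the processes $(L_t\gamma+K_t\kappa+\theta_t)_{t\in\cT}$.
They form a space $\cC$, and $\cS=\{\overline c:c\in\cC\}$ is the space of predicted controls.

The instruments $\cZ_t$ for equation $t$ are either \emph{unrestricted} (all square-integrable functions of $H_t$) or \emph{linear} (all affine functions of $H_t$), with the same choice at every date.
For $\cZ=\prod_t\cZ_t$ and a fixed positive definite matrix $\Sigma$, let
\[
\|U\|_p^2=\sup_{z\in\cZ}\E_p[2z'U-z'\Sigma z].
\]
With a finite instrument matrix $Z$, this is the GMM criterion with weight $\E_p[Z'\Sigma Z]^{-1}$.
Let $\langle\cdot,\cdot\rangle_p$ be its bilinear form, and let $B_p$ be the bilinear form with $B_p(U,U)=\min_{c\in\cC}\|U-c\|_p^2$.
The estimand is
\[
\widetilde\beta(p)=\frac{B_p(\Delta D,\Delta Y)}{B_p(\Delta D,\Delta D)}.
\]
A rule is \emph{interior} if $0<p_t<1$ for all $t$, and $p_t$ is bounded away from $0$ and $1$ for $t\in\cT$.
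It is \emph{admissible} if also $B_p(\Delta D,\Delta D)>0$.

Let $\Sigma_\omega$ be the tridiagonal matrix with $1$ on the diagonal and $-\omega$ beside it.
Then $\Sigma_0$ gives pooled two-stage least squares, and $\Sigma_{1/2}$ with linear instruments gives one-step Arellano--Bond GMM.
MTT's estimand has $T=2$, $\ell=1$, $q=0$ and unrestricted instruments.

\section{Squared-Weight Representations}\label{sec:square}

In this section the instruments are unrestricted and $\Sigma$ is the identity.
The controls may be any finite-dimensional space of processes $(c_t(I_t))$ that contains the time dummies, so interactions are allowed.
As MTT do, we fix the assignment probabilities before $t_0$, with values in $(0,1)$, and vary only the later ones.

\subsection{Any Number of Periods and Controls}

A \emph{history function} is a process $(g_t(H_t))$.
For history functions, $\langle g,\tilde g\rangle_p=\sum_t\E_p[g_t\tilde g_t]$.
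Let $f$ be the projection of $\overline s$ on $\cS$, and let $W=\overline s-f$.

\begin{lemma}\label{lem:fwl}
If the rule is admissible and $\tau f$ is square integrable, then
\[
\widetilde\beta=\frac{\sum_t\E_p[W_t^2\tau_t]+\langle W,m\rangle_p}{\sum_t\E_p[W_t^2]},
\qquad m=\mu+\overline\tau f+\overline{s(\tau-\overline\tau)}.
\]
\end{lemma}

This is the pooled counterpart of MTT's Lemma 1.
We ask when it reduces to
\begin{equation}\label{eq:square}
\widetilde\beta=\frac{\sum_t\E_p[W_t^2\tau_t]}{\sum_t\E_p[W_t^2]}.
\end{equation}

\begin{assumption}[Regular Controls]\label{as:controls}
(a) $\tau g$ is square integrable for every $g\in\cS$.
(b) $\cS$ does not contain the indicator of a single atom of $H_t$ at a single date.
\end{assumption}

Part (b) excludes a cell with its own dummy, which would receive no weight whatever its effect.
It holds automatically if $Y_0$ has no atoms.

\begin{proposition}[Squared Weights]\label{prop:square}
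Under Assumption \ref{as:controls}, the following are equivalent:
\begin{enumerate}
\item $\mu\in\cS$, and $\tau g\in\cS$ for every $g\in\cS$.
\item Every admissible rule satisfies \eqref{eq:square}.
\item Every rule in some sup-norm neighborhood of some admissible rule satisfies \eqref{eq:square}.
\end{enumerate}
If some interior rule has $\overline s\in\cS$, these are also equivalent to:
\begin{enumerate}
\item[4.] $\widetilde\beta$ is bounded over admissible rules.
\end{enumerate}
\end{proposition}

Under statement 1, all powers of $\tau$ lie in $\cS$.
Hence $\tau$ is a history function with finitely many values, and the indicators of its level sets are polynomials in $\tau$.
The multiplication condition therefore says that the predicted controls are fully interacted with the groups across which effects differ.

MTT's Proposition 3 maintains their conditions (a)--(c).
These give $\cS=\operatorname{span}(1,D_1)$ and put the mean untreated trend in $\cS$.
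Their rank and overlap conditions then imply Assumption \ref{as:controls}, and the rule $p_2=1/2$ has $\overline s\in\cS$.
Statement 1 becomes their condition (d), that $\tau_2$ depends only on $D_1$.
Proposition \ref{prop:square} also covers what (a)--(c) exclude, such as a mean-reverting autoregression.
The new difficulty with several equations is that the rule at one date changes the distribution of histories in all later equations.

\subsection{Treatment Lags}

Let $T=2$ and add $\Delta D_1=D_1$ to MTT's regression.
Define
\[
g=\E[\Delta Y_1\mid Y_0,D_1],\qquad
\delta=\E[Y_2(D_1,0)-Y_1\mid Y_0,D_1],
\]
so that $\cS=\operatorname{span}(1,D_1,g)$.

\begin{proposition}[Adding a Treatment Lag]\label{prop:lag}
In this regression:
\begin{enumerate}
\item The weights $WD_2/\E_p[W^2]$ have mean one. The identity $\widetilde\beta=\E_p[WD_2\tau_2]/\E_p[W^2]$ holds for every admissible rule if and only if $\delta\in\cS$.
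\item Suppose Assumption \ref{as:controls} holds and $g$ varies with $Y_0$ for both values of $D_1$. Then \eqref{eq:square} holds for every admissible rule if and only if $\delta\in\cS$ and $\tau_2$ is constant.
\end{enumerate}
\end{proposition}

Without the lag, MTT need both $g$ and $\delta$ to be free of $Y_0$.
With it, both may depend on $Y_0$, provided $\delta$ moves with $g$ at a common slope.
The lag thus helps with trend contamination.
By part 2, it does not help with effect heterogeneity.

\section{Convexity with Several Equations}\label{sec:convex}

We return to regression \eqref{eq:reg}, with either choice of instruments.
The rule may now vary at all dates.

\begin{assumption}[Relevance and Regularity]\label{as:rel}
Under every $P_d$:
\begin{enumerate}
\item[(a)] For each $t\in\cT$, some $\zeta\in\cZ_t^{\ell}$ has $\Cov(\zeta,L_t)$ nonsingular.
\item[(b)] $Y^{T-1}$ has a nonsingular covariance matrix. If the instruments are linear, it also has a density and convex support.
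\item[(c)] $\tau_t$ is bounded for $t\in\cT$.
\end{enumerate}
\end{assumption}

Part (a) is the usual requirement that lagged levels predict lagged differences.
In a first-order autoregression with independent shocks and no fixed effect, it fails only at a unit root.
Let $\tau_{\min}$ and $\tau_{\max}$ be the essential infimum and supremum of $\tau_t$ over all paths and all $t\in\cT$.
Every convex average of conditional average effects lies between them, however its weights are chosen.

\begin{proposition}[Bounded Estimands]\label{prop:bounded}
Let $T>t_0$, let Assumption \ref{as:rel} hold, and let $\Sigma$ be any positive definite matrix.
If $\widetilde\beta$ is bounded over admissible rules, then $\mu\in\cS$, and $\tau_t$ depends only on $D^{t-1}$ for each $t\in\cT$.
\end{proposition}

This leaves variation across dates and treatment histories.
Our main result shows that convexity excludes both.

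\begin{proposition}[Convexity Requires Homogeneity]\label{prop:main}
Let $T>t_0$, let Assumption \ref{as:rel} hold, and let $\Sigma=\Sigma_\omega$ with $0\le\omega\le1/2$.
For any $\ell\ge1$ and $q\ge0$, and for linear or unrestricted instruments, the following are equivalent:
\begin{enumerate}
\item $\mu\in\cS$, and there is a constant $\beta$ with $\tau_t=\beta$ for all $t\in\cT$.
\item $\tau_{\min}\le\widetilde\beta(p)\le\tau_{\max}$ for every admissible rule $p$.
\end{enumerate}
\end{proposition}

By \eqref{eq:basic}, statement 1 makes the conditional moment restrictions of \eqref{eq:reg} hold under every rule, with the true effect as the coefficient.
Individual effects may still vary, but only in ways that the observed history does not predict.
Statement 1 remains necessary over any larger class of assignment mechanisms, such as one that allows selection on fixed effects.

The proof starts from rules whose first stage is exactly zero.
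Under such a rule the controls alone must satisfy all the moment conditions, since otherwise a small perturbation makes $\widetilde\beta$ diverge.
Applying this to rules that place units on a few treatment paths gives Proposition \ref{prop:bounded}.
Convexity then forces the largest effect to spread from one treatment history to its neighbors, and so to all histories.

\begin{remark}[Relevance cannot be dropped]
Let $T=3$, $t_0=2$, $\ell=1$, $q=0$ and $\omega=0$, with unrestricted instruments.
Let $\Delta Y_1=\varepsilon_1$ and $\Delta Y_t=\beta_t\Delta D_t+\varepsilon_t$ for $t=2,3$, where $Y_0$ and the shocks are independent standard normals and $\beta_2\ne\beta_3$.
Then $\mu=0$, and $\cS$ is spanned by the time dummies and $(0,\beta_2\Delta D_2)$.
Proposition \ref{prop:square} gives convexity although the effects differ.
\end{remark}

\begin{example}[A wrong sign with no violated moment]\label{ex:markov}
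Let $T>t_0$, $\ell=1$, and
\[
Y_t(d^t)=\gamma Y_{t-1}(d^{t-1})+\beta_td_t+\varepsilon_t,
\qquad 0<\beta_1<\dots<\beta_T,
\]
with $\gamma\ne1$ and with $Y_0$ and the shocks independent standard normals.
Choose any $b<\beta_1$, possibly negative.
Set $p_1=1/2$ and
\[
p_t=\frac{1-\rho_t}{2}+\rho_tD_{t-1},\qquad
\rho_t=\frac{\beta_{t-1}-b}{\beta_t-b}\in(0,1).
\]
Then
\[
\Delta Y_t-b\Delta D_t-\gamma\Delta Y_{t-1}
=(\beta_t-b)(D_t-\rho_tD_{t-1})+\Delta\varepsilon_t
\]
has a constant mean given $H_t$, so every moment condition holds at $b$.

The coefficient is identified.
Suppose $\Delta D$ had the same moments as a control.
The instrument $Y_{T-2}-\E[Y_{T-2}\mid D^{T-1}]$ forces that control's coefficient on $L_T$ to vanish.
Then $D_{T-1}$ would be affine in $K_T$, which is impossible because $K_T=0$ on both constant paths.
Hence every GMM weighting, including the two-step one, has estimand $b$, and no overidentifying restriction is violated.

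The same happens for $\gamma=1$, where MTT's conditions (a)--(d) hold.
With $T=3$, $t_0=2$, $q=0$, $\beta_t=t$ and $b=-1$, the moment conditions reduce to $-\widetilde\beta/3+\widetilde\gamma=4/3$ and $-\widetilde\beta/4+2\widetilde\gamma=9/4$, so $\widetilde\beta=-1$. \hfill$\square$
\end{example}

\section{Conclusion}\label{sec:concl}

Squared weights require a regression that spans the status quo trend and is fully interacted with the predictable heterogeneity in effects.
For the usual pooled regression with relevant instruments, any guarantee of convexity requires the homogeneous model itself, however many lags are included.
These results concern guarantees across assignment rules, and a particular rule may still yield a convex average.
Proposition \ref{prop:main} also does not cover two-step GMM.
Example \ref{ex:markov} shows that it can fail in the same way, but we have not obtained a full characterization for it.

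\newpage
\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Proofs in Section \ref{sec:square}}

Let $\Pi$ be the projection on $\cS$ under the current rule, and let $M$ be the identity minus $\Pi$.
Let $N$ be the set of dates and histories where $\Var(\tau_t\mid H_t)>0$.
We use the following consequence of Assumption \ref{as:controls}(b):
\begin{equation}\label{eq:atom}
\text{if $gv\in\cS$ for every bounded history function $g$, then $v=0$.}
\end{equation}
Indeed, since $\cS$ has finite dimension, the set $\{v\ne0\}$ is a finite union of atoms, and their indicators lie in $\cS$.

\begin{proof}[Proof of Lemma \ref{lem:fwl}]
By \eqref{eq:basic}, $\widetilde\beta=\langle W,\mu+\overline{s\tau}\rangle/\langle W,W\rangle$.
Substitute $\overline{s\tau}=\overline\tau(W+f)+\overline{s(\tau-\overline\tau)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:square}]
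$(1\Rightarrow2\text{ and }4)$.
As noted in the text, $\tau=\overline\tau$ takes finitely many values.
Thus $m=\mu+\tau f\in\cS$, and Lemma \ref{lem:fwl} gives \eqref{eq:square} and boundedness.

$(2\Rightarrow3)$.
An interior rule is admissible when $\overline s\notin\cS$, which is an open condition.
By \eqref{eq:atom}, some bounded history function lies outside $\cS$.
Adding a small multiple of it to an inadmissible interior rule gives an admissible one, so admissible rules exist.

$(3\Rightarrow1)$.
By Lemma \ref{lem:fwl}, $\langle W,m\rangle=0$ on an open set of rules.
Take $p$ in this set and a bounded $h=(h_t(I_t))$.
A dot denotes the derivative along $p+\lambda h$ at $\lambda=0$.
The likelihood ratio of $H_t$ is a polynomial in $\lambda$ with bounded coefficients, and its derivative is
\[
\psi_t=\sum_{t_0\le j<t}\frac{h_j(D_j-p_j)}{p_j(1-p_j)}.
\]
Put $Ah=\overline h+W\psi$.
For a fixed history function $g$, the derivative of $\langle W,g\rangle$ is $\langle Ah-\dot f,g\rangle$.
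It vanishes for $g\in\cS$.
Hence
\begin{equation}\label{eq:deriv}
\dot f=\Pi Ah,\qquad \frac{d}{d\lambda}\langle W,g\rangle=\langle Ah,Mg\rangle.
\end{equation}

\emph{Claim.} Let $g$ be a history function and let $r=(r_t(I_t))$ be integrable with $\overline r=0$.
If $\langle Ah,g\rangle+\sum_t\E[h_tr_t]=0$ for all bounded $h$, then $g=r=0$.

We argue backward in time.
Suppose $g_j=0$ for $j>t$, and let $h$ be supported at date $t$.
Since $\psi_j=0$ for $j\le t$, the hypothesis reads $\E[h_t(g_t+r_t)]=0$.
So $g_t+r_t=0$, and conditioning on $H_t$ gives $g_t=r_t=0$.
This proves the claim.

Differentiating $\langle W,m\rangle=0$ with \eqref{eq:deriv} gives
\[
\langle Ah,\,Mm+\Pi(\overline\tau W)\rangle+\sum_t\E[h_tW_t(\tau_t-\overline\tau_t)]=0.
\]
By the claim, and because the ranges of $M$ and $\Pi$ are orthogonal, $m\in\cS$ and $W(\tau-\overline\tau)=0$ throughout the open set.

In particular, $\langle W,g\rangle=0$ throughout that set for every bounded $g$ supported on $N$.
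By \eqref{eq:deriv} and the claim, every such $g$ lies in $\cS$.
So $N$ is null by \eqref{eq:atom}, and $m=\mu+\tau f\in\cS$.
Differentiating this inclusion gives $\tau\,\Pi Ah\in\cS$.
The map $h\mapsto\Pi Ah$ is onto $\cS$, since by the claim no nonzero element of $\cS$ is orthogonal to its range.
Hence $\tau\cS\subseteq\cS$, and then $\mu\in\cS$.

$(4\Rightarrow1)$.
Let $p$ be interior with $\overline s\in\cS$, and put $y=\mu+\overline{s\tau}$.
For bounded $h$ with $\overline h\notin\cS$ and small $\lambda\ne0$,
\[
\widetilde\beta(p+\lambda h)=
\frac{\lambda^{-1}\langle M\overline h,y\rangle+\langle M\overline h,\overline{h\tau}\rangle}{\|M\overline h\|^2},
\]
where the inner products and $M$ are evaluated at $p+\lambda h$ and are continuous in $\lambda$.
Boundedness forces $\langle M\overline h,y\rangle_p=0$ for all $h$, so $y\in\cS$.
The first term then vanishes for every $\lambda$.
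Letting $\lambda\to0$ gives, at $p$,
\[
|\langle M\overline h,\overline{h\tau}\rangle|\le C\|M\overline h\|^2
\]
for all bounded $h$ and a constant $C$.
By truncation and Assumption \ref{as:controls}(a), this also holds for a bounded process plus an element of $\cS$.

If such an $h$ has $\overline h\in\cS$, apply the inequality to $h+\epsilon g$, with $g$ a bounded history function, and let $\epsilon\to0$.
This shows $\overline{h\tau}\in\cS$.
Now let $\phi=\sgn(\tau-\overline\tau)$ and take $h=g(\phi-\overline\phi)$.
Then $g\,\overline{|\tau-\overline\tau|}\in\cS$ for all bounded $g$, so $\tau=\overline\tau$ by \eqref{eq:atom}.
Taking $h\in\cS$ gives $\tau\cS\subseteq\cS$.
Finally, $\mu=y-\tau\overline s\in\cS$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lag}]
Since $D_1\in\cS$, we have $W=M\overline p_2$ and $\E[WD_2]=\E[W^2]$.
Also $\widetilde\beta=(\E[WD_2\tau_2]+\E[W\delta])/\E[W^2]$.
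The term $\E[W\delta]$ vanishes if $\delta\in\cS$.
Otherwise, following MTT, take $p_2=1/2-\sgn(M\delta)/4$.
Then $\E[W\delta]=-\E|M\delta|/4\ne0$, which also shows that the rule is admissible.

For part 2, suppose $\tau\cS\subseteq\cS$.
An element of $\cS$ that vanishes for one value of $D_1$ has no $g$ component, so it is constant for the other value.
Applied to $\tau D_1$ and $\tau(1-D_1)$, this shows that $\tau$ depends only on $D_1$.
If its two values differed, $\tau g\in\cS$ would give $D_1g\in\cS$, which the same observation excludes.
So $\tau$ is constant.
Then $\mu=\delta+\tau D_1$ lies in $\cS$ exactly when $\delta$ does, and Proposition \ref{prop:square} applies.
\end{proof}

\section{Proofs in Section \ref{sec:convex}}

Assumption \ref{as:rel} and $T>t_0$ are maintained.
Let $\cE\subseteq\cC\cap\cZ$ be the span of the time dummies and treatment lags, and let $\iota_t$ be the dummy for date $t$.
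The \emph{slope} of a control is its coefficient $\gamma$.
A control $c$ \emph{fits} equation $t$ if $\Delta Y_t-c_t$ is orthogonal to $\cZ_t$.
A rule is \emph{fitted} if one control fits all equations.

\subsection{Preliminary lemmas}

Give processes the inner product $\E_p[U'\Sigma V]$.
Then $\langle U,V\rangle_p=\E_p[\widehat U'V]$, where $\widehat U$ is the projection of $\Sigma^{-1}U$ on the closure of $\cZ$.
Likewise $B_p(U,V)=\E_p[w'V]$, where $w$ is the projection of $\Sigma^{-1}U$ on the closure of
\[
\cZ_p^\circ=\{z\in\cZ:\E_p[z'c]=0\text{ for all }c\in\cC\}.
\]
Here we use that imposing finitely many continuous linear constraints commutes with taking the closure of a subspace.
Thus
\begin{equation}\label{eq:dual}
B_p(U,U)=\sup_{z\in\cZ_p^\circ}\E_p[2z'U-z'\Sigma z].
\end{equation}

Call a rule \emph{regular} if, for each $t\in\cT$, some $\zeta_t\in\cZ_t^\ell$ is orthogonal to all affine functions of $D^{t-1}$ and has $\E_p[\zeta_tL_t]$ nonsingular.
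Deterministic paths are regular by Assumption \ref{as:rel}(a).
Under a regular rule, any one equation determines the slope.
That is, if $\Delta Y_t-L_t\gamma$ minus some affine function of $D^{t-1}$ is orthogonal to $\cZ_t$, then every control that fits equation $t$ has slope $\gamma$.

Write $p^n\to p$ if $P_{p^n}\ge(1-\epsilon_n)P_p$ for some $\epsilon_n\to0$.

\begin{lemma}\label{lem:cont}
If $p^n\to p$, then $\langle U,V\rangle_{p^n}\to\langle U,V\rangle_p$ for all processes $U,V$.
If $p$ is regular, then $p^n$ is eventually regular and $B_{p^n}(U,V)\to B_p(U,V)$.
\end{lemma}

\begin{proof}
The laws converge in total variation and are all bounded above by $\sum_dP_d$.
So expectations of fixed integrable functions converge.
The distance from a fixed process to a fixed linear space of processes also converges.
The upper limit follows by fixing a near minimizer, and the lower limit follows from $P_{p^n}\ge(1-\epsilon_n)P_p$.
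Hence norms of projections converge, which gives the first claim by polarization.

Subtract from $\zeta_t$ its $P_{p^n}$-projection on affine functions of $D^{t-1}$, and call the result $\zeta_t^n$.
The norm of that projection tends to zero.
So $\E_{p^n}[\zeta_t^nL_t]\to\E_p[\zeta_tL_t]$, and $p^n$ is eventually regular.

Since $B$ is a minimum over controls, $\limsup B_{p^n}(U,U)\le B_p(U,U)$.
For the reverse inequality, take $z\in\cZ_p^\circ$.
Subtract its unweighted $L^2(P_{p^n})$ projection on $\cE$, whose norm tends to zero.
The remaining moments with the outcome lags tend to zero.
Remove them by subtracting $(v_n'\zeta_T^n)\iota_T$ for suitable vectors $v_n\to0$.
The result $z^n$ lies in $\cZ_{p^n}^\circ$ and satisfies $\E_{p^n}|z^n-z|^2\to0$.
Now use \eqref{eq:dual} and polarization.
\end{proof}

The lemma has two consequences.
First, there is $\epsilon_0\in(0,1)$ such that every rule with $P_p\ge(1-\epsilon_0)P_d$ for some $d$ is regular.
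Second, any bound on $\widetilde\beta$ over admissible rules extends to regular rules with $B_p(\Delta D,\Delta D)>0$, because $(1-2\epsilon)p+\epsilon\to p$.
We may therefore use regular rules that lack overlap.

\begin{lemma}\label{lem:null}
Suppose $\widetilde\beta$ is bounded over admissible rules.
Let $p$ be regular, $k\in\cT$ and $f\in\cE$.
Suppose that:
\begin{enumerate}
\item[(i)] $s_t-f_t$ is orthogonal to $\cZ_t$ for $t_0\le t\le k$;
\item[(ii)] $s_t=f_t$ for $t>k$, at every history whose first $k-1$ treatments have positive probability;
\item[(iii)] one control fits all equations before $k$.
\end{enumerate}
Then $p$ is fitted.
\end{lemma}

\begin{proof}
Let $\tilde p$ be any rule equal to $p$ before $k$.
Put $h=\tilde p-p$ and $p^\lambda=p+\lambda h$, so that $p^\lambda\to p$ as $\lambda\downarrow0$.
The law of $I_t$ is unchanged for $t\le k$.
By (i) and (ii), $\Delta D-f-\lambda h$ is therefore orthogonal to $\cZ$ under $p^\lambda$.
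If $B_p(h,\Delta Y)\ne0$, then $B_p(h,h)>0$, and by Lemma \ref{lem:cont}
\[
\widetilde\beta(p^\lambda)=\frac{B_{p^\lambda}(h,\Delta Y)}{\lambda B_{p^\lambda}(h,h)}
\]
diverges.
So $B_p(h,\Delta Y)=0$.

Write $B_p(\Delta Y,V)=\E_p[w'V]$.
The directions $h$ span all bounded functions of $I_t$ at dates $t\ge k$, so $w_t=0$ at those dates.
With $c$ from (iii), $B_p(\Delta Y,\Delta Y)=\sum_{t<k}\E_p[w_t(\Delta Y_t-c_t)]=0$.
\end{proof}

\begin{lemma}\label{lem:select}
Let the vector $x$ and the scalars $R^0,R^1$ be square integrable.
Let $0\le\pi(x)\le1$ with $0<\E\pi<1$.
Given $(x,R^0,R^1)$, let $A$ be Bernoulli with mean $\lambda\pi(x)$, where $0<\lambda\le1$.
Then, for vectors $v_0,v_1$ free of $\lambda$,
\[
\E[\Cov(x,R^A\mid A)]=v_0+\lambda v_1-\frac{\lambda^2}{1-\lambda\E\pi}\Cov(x,\pi)\Cov(R^0,\pi).
\]
\end{lemma}

\begin{proof}
Center $x$ and subtract $\E R^0$ from both $R^0$ and $R^1$.
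The left side is
\[
\E[xR^A]-\lambda\E[x\pi]\frac{\E[\pi R^1]}{\E\pi}
-\frac{\lambda^2\E[x\pi]\E[\pi R^0]}{1-\lambda\E\pi},
\]
and the first term is affine in $\lambda$.
\end{proof}

The three functions of $\lambda$ in this lemma are linearly independent.

\subsection{Proof of Proposition \ref{prop:bounded}}

A unit \emph{stays} if it keeps its treatment.
A \emph{root} is a value of $D^{t_0-1}$.
We write $ae$ for the treatment history $a$ followed by $e\in\{0,1\}$.

\textbf{Step 1: Paths and forks are fitted.}
We show by induction on $k\in\cT$ that every path with $d_k=\dots=d_T$ is fitted.
Implement it by following $d$ through date $k$ and staying afterward, and apply Lemma \ref{lem:null} with $f_t=\Delta d_t$.
Condition (iii) is empty for $k=t_0$.
For larger $k$, it follows from the path that stays after date $k-1$.
Let $\gamma(d)$ be the resulting slope.

For $a\in\{0,1\}^{k-1}$, the \emph{fork} $(a,e,\pi)$ is the following rule.
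Units follow $a$, take $1-e$ at date $k$ with probability $\pi(Y^{k-1})$ and $e$ otherwise, and then stay.
Suppose $0\le\pi\le\epsilon_0$ and, if $k\ge t_0$, that $\pi$ is uncorrelated with $\cZ_k$.
Then the fork is fitted, by Lemma \ref{lem:null} at date $\max(k,t_0)$.

Steps 2 and 3 show that, for a single vector $\gamma$ and all $t\in\cT$,
\begin{equation}\label{eq:nodes}
\tau_t\ \text{ and }\ \alpha_t:=\mu_t-\overline L_t\gamma\quad\text{depend only on }D^{t-1}.
\end{equation}

\textbf{Step 2: Unrestricted instruments.}
Consider a fork as in Step 1 with $\pi>0$.
If $k<T$, its conditional moment in equation $T$ holds on each of its two paths.
If $k=T$, it shares equation $t_0$ with both.
In either case, the fork and its two paths have the same slope.
Any two paths are connected by repeatedly flipping a final run of equal treatments, so all paths have the same slope $\gamma$.
The moment condition on a path that stays at date $t$ now gives the claim for $\alpha_t$.

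At a fork with $k\in\cT$, equation $k$ shows that $\overline{\pi\tau_k}$ is constant.
By linearity, this holds for every bounded $\pi$ with $\overline\pi$ constant.
Taking $\pi=1$ shows that $\overline\tau_k$ is constant.
If $\overline\pi=0$, we may multiply $\pi$ by a nonconstant bounded function of $Y_0$, so the constant $\overline{\pi\tau_k}$ must be zero.
Taking $\pi=\phi-\overline\phi$ with $\phi=\sgn(\tau_k-\overline\tau_k)$ gives $\tau_k=\overline\tau_k$.

\textbf{Step 3: Linear instruments.}

\emph{(a) Effects.}
Fix $k\in\cT$ and $a\in\{0,1\}^{k-1}$.
Along $a$, let $x=Y^{k-1}$, $z=Y^{k-2}-\E Y^{k-2}$ and $\Gamma=\E[zL_k]$.
The matrix $\Gamma$ has full column rank.
Consider the forks $(a,0,\lambda\pi)$ with $0\le\lambda\le1$, $0\le\pi\le\epsilon_0$ and $\Cov(x,\pi)=0$.
Under them, $z$ is uncorrelated with all treatments.
Equation $k$ shows that their slopes are $\gamma^0+\lambda\delta$ for a vector $\delta$ with
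\[
\Gamma\delta=v:=\E[z\pi\tau_k].
\]

We claim that $\delta_1=0$.
If $k>t_0$, equation $t_0$ gives $\delta=0$.
If $k=t_0$, equation $k+1$ gives
\[
\E[z\Delta Y_{k+1}]=\E[zL_{k+1}](\gamma^0+\lambda\delta).
\]
The left side is affine in $\lambda$.
In $\E[zL_{k+1}]$ only the first column varies, and it does so by $\lambda v$.
The coefficient of $\lambda^2$ is therefore $\delta_1\Gamma\delta$, which must vanish.
So $\delta_1=0$.

Let $z^*$ be the first coordinate of $(\Gamma'\Gamma)^{-1}\Gamma'z$, a nonzero linear function of $x-\E x$.
We have shown $\E[\pi z^*\tau_k]=0$, and by linearity this holds for all bounded $\pi$ uncorrelated with $x$.
Hence $z^*\tau_k$ equals a linear function $\tilde z$ of $x-\E x$.
Since $\tau_k$ is bounded, $|\tilde z|\le C|z^*|$ on the support of $x$.
By Assumption \ref{as:rel}(b), that support contains a neighborhood of $\E x$.
So $\tilde z$ is a multiple of $z^*$.
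As $z^*\ne0$ almost surely, $\tau_k$ is constant along $a$.
Equation $t_0$ now shows that $\gamma(d)$ depends only on the root of $d$.

\emph{(b) Trends after $t_0$.}
Let $t_0\le k<T$, keep $a$ and $x$ as above, and let $\gamma$ be the slope of the root of $a$.
Consider the forks $(a,e,\lambda\pi)$ with $0<\pi\le\epsilon_0$ and $\Cov(Y^{k-2},\pi)=0$.
By (a) and equation $k$, their slope is $\gamma$.
Put $R=\Delta Y_{k+1}-L_{k+1}\gamma$, and let $R^0$ be its value on the branch $D_k=e$.
In equation $k+1$, the instrument $x-\E[x\mid D_k]$ gives $\E[\Cov(x,R\mid D_k)]=0$.
By Lemma \ref{lem:select},
\[
\Cov(x,\pi)\Cov(R^0,\pi)=0.
\]
Both factors are linear in $\pi$, and the identity holds on an open subset of the bounded functions uncorrelated with $Y^{k-2}$.
The first factor is not identically zero on that space, because $Y_{k-1}$ is not affine in $Y^{k-2}$.
So the second is, and $\E[R^0\mid x]$ is affine in $Y^{k-2}$.
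By Step 1 it is also uncorrelated with $x$.
It is therefore constant.

\emph{(c) The first equation when $t_0=2$.}
Here $\ell=1$.
Let $m_j=\Cov(Y_0,\Delta Y_j)$.
On the constant path with treatment $e$ and slope $\gamma_e$, Step 1 gives $m_j=n_e\gamma_e^{j-1}$ for $j=1,2,3$, with $n_e\ne0$.
A fork at date 1 that treats with a small constant probability $\lambda$ is fitted.
Under it, therefore,
\[
0=m_1m_3-m_2^2=\lambda(1-\lambda)n_0n_1(\gamma_0-\gamma_1)^2.
\]
So the two slopes agree.
By (b) and equation 3, every fork at date 1 with $\pi\le\epsilon_0$ has this slope.
The argument of (b), now with no covariance constraint on $\pi$, shows that $\alpha_2$ depends only on $D_1$.

\emph{(d) The first equation when $t_0\ge3$.}
Take roots $r$ and $ae$ such that $r$ does not begin with $a$.
Let $x=Y^{t_0-2}$ and $0<\pi(x)<1$.
With probability $1-\eta$, let a unit follow $r$ and then stay.
With probability $\eta\le\epsilon_0$, let it follow the fork $(a,e,\lambda\pi)$.
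The choice is made at the first date where $r$ and $a$ differ.
Nobody switches from $t_0$ on, so the rule is fitted by Lemma \ref{lem:null}.
Call its slope $\gamma^\eta$.

Let $\gamma$ be the slope of $r$ and $R_t=\Delta Y_t-L_t\gamma$.
Let $\Gamma_t=\Cov(x,L_t)$ along $r$, and let $V_t=\E[\Cov(x,R_t\mid D_{t_0-1})]$ under the fork.
Three distinct roots are affinely independent, so $x-\E[x\mid D^{t_0-1}]$ is an instrument.
It gives
\[
\eta V_t=(\Gamma_t+O(\eta))(\gamma^\eta-\gamma),\qquad t=t_0,\ t_0+1.
\]
Since $\Gamma_{t_0}$ has full column rank, $(\gamma^\eta-\gamma)/\eta$ converges as $\eta\to0$.
For every $\lambda$, the pair $(V_{t_0},V_{t_0+1})$ therefore lies in
\[
\mathcal L=\{(\Gamma_{t_0}\delta,\Gamma_{t_0+1}\delta):\delta\in\mathbb R^\ell\}.
\]
Let $u=\Cov(x,\pi)$ and $n_t=\Cov(R_t,\pi)$, both on the path that stays after $ae$.
Lemma \ref{lem:select} gives $(n_{t_0}u,n_{t_0+1}u)\in\mathcal L$.

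Suppose the linear functional $\pi\mapsto n_{t_0}$ is not zero.
The map $\pi\mapsto u$ is onto $\mathbb R^{t_0-1}$, so the $\pi$ with $n_{t_0}\ne0$ produce an open set of vectors $u$.
These lie in the range of $\Gamma_{t_0}$.
So $\Gamma_{t_0}$ is invertible and $\ell=t_0-1\ge2$.
They are also eigenvectors of $\Gamma_{t_0+1}\Gamma_{t_0}^{-1}$, so $\Gamma_{t_0+1}$ is a scalar multiple of $\Gamma_{t_0}$.
But the second column of $\Gamma_{t_0+1}$ is the first column of $\Gamma_{t_0}$, which contradicts invertibility.

Hence $\E[R_{t_0}\mid x]$ is constant on the path that stays after $ae$.
In particular, $ae$ has the same slope as $r$.
Varying $r$ and $ae$ completes the proof of \eqref{eq:nodes}.

\textbf{Step 4: The intercepts lie in $\cE$.}
Write $\alpha(a)$ and $\tau(a)$ for the values at the date following history $a$.
For $a\in\{0,1\}^{k-1}$ and $j\ge1$ with $k+j\in\cT$, define
\[
J_j(a)=\alpha(a1\cdots1)-\alpha(a0\cdots0),
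\]
with $j$ entries appended in each term.
We show that $J_j=0$ for $j>q$ and that $J_j$ is constant for $j\le q$.
With these constants as $\kappa$, the function $\alpha_t-K_t\kappa$ is unchanged when a final run is flipped.
It is therefore constant at each date, which proves $\mu\in\cS$.

The rules below depend only on past treatments.
Their randomization probabilities are small enough to make them regular.
Their roots are affinely independent, so when they are fitted the slope is $\gamma$.
The residual
\[
u_t=\alpha_t+s_t\tau_t-K_t\kappa-\theta_t
\]
is then orthogonal to affine functions of $D^{t-1}$, where $(\kappa,\theta)$ may depend on the rule.
It vanishes on the support of $D^{t-1}$ whenever that support is affinely independent.
By induction on dates, this holds for all $t$ if at most one history is randomized at each date.
Call such a rule \emph{simple}.

A fork with constant $\pi>0$ is simple, and gives $J_j(a)=0$ for $j>q$.
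This settles $q=0$.

Let $q\ge1$.
Say that units \emph{reverse} at date $t$ if $s_t=-\rho\Delta D_{t-1}$ for a small $\rho>0$.
A unit that has just switched then switches back with probability $\rho$, and other units stay.
Each rule below has either $s_t=0$ for all $t\in\cT$, or $s_t+\rho\Delta D_{t-1}$ constant at each $t\in\cT$.
Lemma \ref{lem:null}, applied at date $\max(k,t_0)$, shows that each is fitted.

\emph{(a) Extending a history.}
Follow $a\in\{0,1\}^{k-1}$.
At date $k$, take $1-e$ with probability $\rho$ and $e$ otherwise.
Set $s_{k+1}=\rho(1-e-D_k)$, and reverse from date $k+2$ on.
This rule is simple, and its support does not depend on $\rho$.
On that support, $\alpha+s\tau$ agrees with an element of $\cE$.
As $\rho\to0$, $s\tau$ converges to a combination of time dummies.
Finite-dimensional spaces are closed, so $\alpha$ also agrees with an element of $\cE$ on the support.
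Hence $J_j(a)=J_j(ae)$ whenever both are defined.

It remains to compare distinct $a,b\in\{0,1\}^{k-1}$ with $k=t_0-j$.

\emph{(b) The case $2\le j\le q$.}
Randomize between $a$ and $b$ where they first differ.
Randomize history $a$ at date $k$ and history $b0$ at date $k+1<t_0$, sending $b$ to $b0$ at date $k$.
Let units stay afterward.
The rule is simple, so $J_j(a)=\kappa_j=J_j(b0)$.
By (a), this equals $J_j(b)$.

\emph{(c) The case $j=1$.}
For a history $r$, let $r^*$ be $r$ followed by a switch, and put $F(r)=J_1(r)-\rho\tau(r^*)$.
Randomize between $a$ and $b$.
At date $k=t_0-1$, randomize $a$ and send $b$ to $b^*$.
Reverse from $t_0$ on.

There are three roots, so $u_{t_0}=0$, which gives $\kappa_1=F(a)$.
In equation $t_0+1$, use the instrument $\Delta D_{t_0}-s_{t_0}$, which is affine in the treatments.
Only the roots $a^*$ and $b^*$ are randomized at $t_0$, both with variance $\rho(1-\rho)$.
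For each such root $r$, we have $u_{t_0+1}(r1)-u_{t_0+1}(r0)=F(r)-\kappa_1$.
Thus
\[
P(a^*)[F(a^*)-F(a)]+P(b^*)[F(b^*)-F(a)]=0.
\]
The ratio of the two probabilities can be varied, so $F(b^*)=F(a)$ for all small $\rho$.
Hence $J_1(a)=J_1(b^*)$, which equals $J_1(b)$ by (a).
This completes the proof. \hfill\rule{0.5em}{0.5em}

\medskip
We record two further implications of boundedness when $q\ge1$.
For $a,b\in\{0,1\}^{t_0-2}$,
\begin{equation}\label{eq:links}
\tau(a^*)=\tau(b^{**})\quad\text{if }a\ne b,\qquad\qquad \tau(a01)=\tau(a10).
\end{equation}
The first is the coefficient of $\rho$ in $F(b^*)=F(a)$.
For the second, follow $a$, randomize at $t_0-1$, set $s_{t_0}=\rho/2-\rho D_{t_0-1}$, and reverse afterward.
This rule is fitted as before.
Equation $t_0$ determines $\kappa_1$ independently of the probabilities of the two roots.
The instrument used in (c) gives $\sum_eP(ae)[F(ae)-\kappa_1]=0$.
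Varying the probabilities gives $F(a0)=F(a1)$, and varying $\rho$ gives the claim.

\subsection{Proof of Proposition \ref{prop:main}}

$(1\Rightarrow2)$.
If $\mu=\overline c$ and $\tau=\beta$, then $\Delta Y-\beta\Delta D-c$ is orthogonal to $\cZ$ by \eqref{eq:basic}.
So $\widetilde\beta=\beta$.

$(2\Rightarrow1)$.
By Proposition \ref{prop:bounded}, $\mu\in\cS$ and $\tau$ is a function of the treatment history.
Let $g=\tau_{\max}-\tau\ge0$, and call a history \emph{maximal} if $g=0$ there.
There is at least one.
By \eqref{eq:basic}, $\tau_{\max}-\widetilde\beta=B_p(s,gs)/B_p(s,s)$.
Thus
\begin{equation}\label{eq:pos}
B_p(s,gs)\ge0\quad\text{for every regular rule},
\end{equation}
where the case $B_p(s,s)=0$ follows from the Cauchy--Schwarz inequality.
We show that all histories are maximal.

\textbf{Step 1: Histories with the same root.}
Fix $t_0\le k<T$ and a path $d$ with $d_k=\dots=d_T$.
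Let $h_t(I_t)\ge0$ be bounded, and zero before $k$ and off the path.
Let units leave $d$ at date $t$ with probability $\lambda h_t$, and stay once they have left.
Up to time dummies, $s=\lambda(1-2d_k)h$ and $gs=\lambda(1-2d_k)gh$.
Letting $\lambda\downarrow0$ in \eqref{eq:pos} and using Lemma \ref{lem:cont} gives
\[
B_d(h,gh)\ge0.
\]
Under $P_d$ each $g_t$ is a constant, so adding a constant to $h_t$ changes nothing.
By this and by density, the inequality holds for all square-integrable $(h_t(I_t))$ that vanish before $k$.

Let two such processes $h$ and $\tilde h$ be supported on dates with $g_t=0$ and $g_t>0$, respectively.
Then $B_d(\lambda h+\tilde h/g,\tilde h)\ge0$ for every real $\lambda$, so
\begin{equation}\label{eq:orth}
B_d(h,\tilde h)=0.
\end{equation}
Suppose exactly one of $g_k$ and $g_{k+1}$ is zero.
We contradict \eqref{eq:orth} in each of three cases.

\emph{Case $k=t_0$.}
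Put $h_t=\Delta Y_{t-1}1\{g_t=0\}$ and $\tilde h_t=\Delta Y_{t-1}1\{g_t>0\}$.
Their sum is a control, so $B_d(h,\tilde h)=-B_d(h,h)$.
A control with the same moments as $h$ would need slope $(1,0,\dots,0)'$ in one equation and slope zero in another.
Hence $B_d(h,h)>0$.

\emph{Case $k>t_0$ and $\omega=0$.}
For centered $\zeta\in\cZ_k$ and $\tilde\zeta\in\cZ_{k+1}$,
\[
B_d(\zeta\iota_k,\tilde\zeta\iota_{k+1})
=-\E[\zeta L_k]\,Q^{-1}\,\E[\tilde\zeta L_{k+1}]',
\]
where $Q$ is the positive definite Gram matrix of the outcome lags net of time dummies.
By relevance, both outer factors range over $\mathbb R^\ell$.
So the product is not always zero.

\emph{Case $k>t_0$ and $\omega>0$.}
The centered linear functions of $Y^{k-2}$ form a space of dimension $k-1>\ell$.
It contains some $\zeta\ne0$ such that $\zeta\iota_k$ is orthogonal to all outcome lags in $\langle\cdot,\cdot\rangle_d$.
Because $\zeta$ is centered, $\zeta\iota_k$ is also orthogonal to $\cE$.

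Write $\zeta=\sum_{j=t_0}^k\zeta_j$, where $\zeta_j$ lies in the closure of $\cZ_j$ and is orthogonal to the earlier instruments.
Let $\Sigma_{(j)}$ be the block of $\Sigma$ for dates $j,\dots,T$.
For $U=\zeta_j\iota_k$, the normal equations give $\widehat U=\zeta_j\Sigma_{(j)}^{-1}\iota_k$ on those dates and zero before them.
Therefore
\[
B_d(\zeta\iota_k,\zeta\iota_{k+1})
=\langle\zeta\iota_k,\zeta\iota_{k+1}\rangle_d
=\sum_{j=t_0}^k(\Sigma_{(j)}^{-1})_{k,k+1}\,\E[\zeta_j^2].
\]
Now $\Sigma_{(j)}^{-1}=\sum_{n\ge0}(\omega A)^n$, where $A$ is the adjacency matrix of a path graph and has spectral radius below two.
All entries of this inverse are positive, so the sum is positive.

Thus a history is maximal if and only if its one-step extensions are.
The histories that share a root are therefore all maximal or all nonmaximal.

\textbf{Step 2: Different roots.}
If $q\ge1$, the equalities \eqref{eq:links} connect root $a0$ with $a1$ and root $a^*$ with $b^*$.
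They connect all roots, and the proof is complete.

Let $q=0$, and suppose some root is not maximal.
Then there are a maximal root $a$ and a nonmaximal root $b$ whose last treatments differ.
With probability $1-\eta$, let a unit follow $a$, stay through $T-2$, switch at $T-1$, and switch back at $T$.
With probability $\eta$, let it follow $b$, stay through $T-1$, and switch at $T$ with probability $\rho$.
Let $g_b>0$ be the value of $g_T$ for the second group.

Let $\chi=1\{D^{t_0-1}=b\}-\eta$, which is an instrument at every date, and let $\sigma=1-2a_{t_0-1}$.
Up to time dummies,
\[
s=\sigma\chi\,[-\iota_{T-1}+(1-\rho)\iota_T],\qquad
gs=-\sigma\rho g_b\,\chi\,\iota_T.
\]
For a constant vector $v$, we have $\langle\chi v,U\rangle_p=\E_p[\chi v'\Sigma^{-1}U]$.
This is zero when $U$ is a time dummy and $O(\eta)$ when $U$ is an outcome lag.
By Lemma \ref{lem:cont}, the Gram matrix of the controls has a nonsingular limit as $\eta\to0$.
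Hence $B_p(\chi v,\chi\tilde v)=\eta\,v'\Sigma^{-1}\tilde v+O(\eta^2)$.
With $y=\Sigma^{-1}\iota_T$,
\[
B_p(s,gs)=\eta\rho g_b\,[\,y_{T-1}-(1-\rho)y_T\,]+O(\eta^2).
\]

We have $y_T>y_{T-1}$.
This is immediate for $\omega=0$.
For $\omega>0$, the entries of $y$ are positive and satisfy $y_t=\omega(y_{t-1}+y_{t+1})$ for $t_0\le t<T$, with $y_{t_0-1}=0$.
Since $\omega\le1/2$, the increments of $y$ are nondecreasing, and the first is positive.

Taking $\rho$ small and then $\eta$ small gives a regular rule with $B_p(s,gs)<0$, contrary to \eqref{eq:pos}.
So every history is maximal, and $\tau$ is constant. \hfill\rule{0.5em}{0.5em}

\end{document}
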